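# On common subvarieties of moduli spaces of lattice polarizable cubic fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for $r=1,\dots,9$, every moduli space of lattice polarizable cubic fourfolds of codimension $r$ contains one of finitely many fixed subvarieties of dimension $16,14,13,12,8,6,5,4,0$ respectively. Each of these dimensions is optimal, and no finite set meets all such moduli spaces of codimension $10$. We describe a finite set of cubic fourfolds that meets the moduli space of $M$-polarizable cubics whenever $r(M)\le 10$ or $r(M)+\ell(M)\le 18$. In the second range, the Fermat cubic alone suffices for all moduli spaces not contained in a fixed finite union of Hassett divisors. The main tool is a descent by Kneser neighbours which removes the roots of a lattice while keeping a given sublattice.

## 1. Introduction

Let $X$ be a smooth complex cubic fourfold. Its algebraic cohomology $A(X)=H^4(X,\mathbb Z)\cap H^{2,2}(X)$ is a positive definite lattice containing the square $h_X^2$ of the hyperplane class. Let $\mathcal C$ be the $20$-dimensional moduli space of cubic fourfolds. For a lattice $M$, let $\mathcal C_M\subset\mathcal C$ be the locus where $A(X)$ has a primitive sublattice isometric to $M$ and containing $h_X^2$. If non-empty, it has codimension $r(M)-1$, where $r(M)$ is the rank. In rank two these loci are the divisors $\mathcal C_d$ of Hassett [Has].

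These loci govern the rationality problem. A rational cubic fourfold lies on a Hassett divisor [KKPY], and has an associated K3 surface [Gué]. All members of $\mathcal C_{14},\mathcal C_{26},\mathcal C_{38},\mathcal C_{42}$ are rational (see [RS, KT]). By [OAI], the very general member of $\mathcal C_d$ is irrational for large admissible $d$.

Yang and Yu [YY] studied the loci $\mathcal C_M$ and their intersections. They found that the Fermat cubic lies on every Hassett divisor. They also showed that the intersection of all Hassett divisors has dimension between $13$ and $16$, and Gal and Nuer proved that it is $16$ (see [GN]). We determine the corresponding dimension in higher codimension, allowing finitely many common subvarieties in place of one.

For $j\ge0$, put
$$\nu(4j+1)=8j+4,\quad \nu(4j+2)=8j+6,\quad \nu(4j+3)=8j+7,\quad \nu(4j+4)=8j+8 .$$

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
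|---|---|---|---|---|---|---|---|---|---|---|
| $20-\nu(r)$ | 16 | 14 | 13 | 12 | 8 | 6 | 5 | 4 | 0 | −2 |

**Theorem 1.1** (see Section 5).

1. *Let $1\le r\le 9$. There are finitely many irreducible closed subvarieties of $\mathcal C$, each of dimension $20-\nu(r)$, such that every non-empty $\mathcal C_M$ of codimension $r$ contains one of them.*
2. *Let $1\le r\le10$ and $M_n=\langle3\rangle\oplus\langle 2\cdot n!\rangle^{\oplus r}$ for $n\ge2$. Each $\mathcal C_{M_n}$ is non-empty of codimension $r$. An irreducible closed subvariety of dimension greater than $20-\nu(r)$ is contained in only finitely many of them.*

Thus the dimensions in (1) are optimal, and no finite set meets all the loci of codimension $10$.

Let $\ell(M)$ be the minimal number of generators of $M^\vee/M$. The next result is explicit, and reaches higher codimension when $\ell(M)$ is small.

**Theorem 1.2** (see Section 5). *Let $\mathcal S$ be the finite set of cubic fourfolds $X$ for which $A(X)$ has rank $21$ and discriminant $7\cdot1009^2$. Then $\mathcal S$ meets every non-empty $\mathcal C_M$ with $r(M)\le10$ or $r(M)+\ell(M)\le18$.*

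**Theorem 1.3** (see Section 6). *There is a constant $d_0$ with the following property. If $\mathcal C_M$ is non-empty, $r(M)+\ell(M)\le18$, and $\mathcal C_M\not\subset\mathcal C_d$ for all $d\le d_0$, then $\mathcal C_M$ contains the Fermat cubic fourfold.*

These results concern the incidence of the loci $\mathcal C_M$. They give no new rationality or irrationality criterion, and the stable rationality of the very general cubic fourfold remains open.

We outline the proof of Theorem 1.1 (1). One has to embed $M$ primitively into a lattice $L$ of rank $\nu(r)+1$ that has bounded discriminant and no roots, since roots correspond to degenerate cubics. Local arguments give an $L$ of bounded discriminant, but cannot exclude roots.

We remove the roots by passing to a sublattice of index $p$ that contains $M$, for a large prime $p$. This is possible unless some root is congruent modulo $p$ to an element of $M$. The key point (Proposition 4.2) is that a suitable $p$-neighbour of $L$ strictly lowers the largest power of $p$ modulo which such a congruence holds.

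Neighbours are due to Kneser [Kne], and their use in shrinking root systems is familiar from Borcherds's construction of the Leech lattice. The local obstruction in Theorem 1.1 (2) is the standard one for primitively universal quadratic forms. For $r=4,8$, and for Theorem 1.3, we also use the local-global principle of Einsiedler, Lindenstrauss, Mohammadi and Wieser [ELMW], which improves on [HKK, EV].

## 2. Lattices and $M$-polarizable cubic fourfolds

This section fixes notation and states the results that we quote.

### 2.1. Lattices

For a lattice $L$, put $L_p=L\otimes\mathbb Z_p$ and $G(L)=L^\vee/L$. Let $\ell_p(L)$ be the minimal number of generators of the $p$-part of $G(L)$. The form on $L/pL$ then has rank $r(L)-\ell_p(L)$.

A *root* is a vector of norm $2$. We write $U$ for the hyperbolic plane and $A_n,D_n,E_n$ for the positive definite root lattices.

We use the following standard facts (see [OM]). For odd $p$, every $\mathbb Z_p$-lattice is even.

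* **(P1)** A $\mathbb Z_p$-lattice $P$ has a unimodular orthogonal summand of rank $r(P)-\ell_p(P)$. It can be chosen to contain any given unimodular sublattice.
* **(P2)** An even unimodular $\mathbb Z_p$-lattice is determined by its rank and discriminant. It contains every even unimodular lattice of smaller rank as an orthogonal summand.
* **(P3)** If $p$ is odd and $P$ is unimodular, then $\mathrm O(P)$ is transitive on the primitive vectors of a given norm. It is also transitive on the non-zero isotropic vectors of $P/pP$.

**Definition 2.1.** A *marked lattice* is a positive definite lattice $L$ of rank at most $21$ with an element $\mathfrak o$ such that $(\mathfrak o.\mathfrak o)=3$ and $\mathfrak o^\perp$ is even. The last condition is equivalent to $(x.x)\equiv(x.\mathfrak o)\pmod 2$ for all $x\in L$.

An *embedding* of marked lattices, over $\mathbb Z$ or $\mathbb Z_p$, is a primitive isometric embedding that preserves $\mathfrak o$. We say that $M$ embeds *locally* in $L$ if $M_p$ embeds in $L_p$ for every prime $p$.

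### 2.2. Moduli spaces

For every cubic fourfold $X$, the pair $(A(X),h_X^2)$ is a marked lattice without roots.

**Theorem 2.2** ([YY, Lemma 4.8, Proposition 4.14, Corollary 5.5]). *Let $L$ be a marked lattice with $r(L)\ge2$.*

1. *A cubic $X$ lies in $\mathcal C_L$ if and only if $L$ embeds in $(A(X),h_X^2)$.*
2. *If $\mathcal C_L$ is non-empty, it is closed of pure dimension $21-r(L)$.*
3. *If $L$ has no roots and $r(L)+\ell(L)\le22$, then $\mathcal C_L$ is non-empty.*

In particular, an embedding of $M$ in $L$ gives $\mathcal C_L\subset\mathcal C_M$.

### 2.3. From local to global

**Lemma 2.3.** *If $M$ embeds locally in $L$, then it embeds in a marked lattice $L'$ with $L'_p\cong L_p$ for all $p$.*

*Proof.* By the Hasse–Minkowski theorem there is an isometric map $\phi:M\otimes\mathbb Q\to L\otimes\mathbb Q$. For $p$ outside a finite set $\Sigma$ containing $2$, the lattice $\phi(M_p)$ is a primitive sublattice of $L_p$.

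For $p\in\Sigma$, let $\phi_p$ be the given embedding. Witt's theorem gives $g_p\in\mathrm O(L\otimes\mathbb Q_p)$ with $g_p\phi_p=\phi$. Let $L'$ have localization $g_pL_p$ for $p\in\Sigma$ and $L_p$ otherwise. Then $\phi(M)$ is primitive in $L'$. The complement of $\phi(\mathfrak o)$ is even, because it is even at $2$. ∎

The *associated form* of a marked lattice $M$ is the positive definite form
$$f_M(x)=3(x.x)-(x.\mathfrak o)^2$$
on $M/\mathbb Z\mathfrak o$. Its minimum $d(M)$ is the least discriminant of a primitive rank two sublattice containing $\mathfrak o$.

**Theorem 2.4** ([ELMW]). *Let $Q$ be a positive definite integral quadratic form in $n$ variables. There is a constant $c(Q)$ with the following property. Let $q$ be a positive definite integral form in at most $n-3$ variables, with minimum greater than $c(Q)$. If $Q$ represents $q$ primitively over every $\mathbb Z_p$, then it does so over $\mathbb Z$.*

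**Corollary 2.5.** *Suppose that $M$ embeds locally in $L$, that $r(L)\ge r(M)+3$, and that $d(M)>c(f_L)$. Then $M$ embeds in $L$.*

*Proof.* Theorem 2.4 gives a primitive embedding $\psi:M/\mathbb Z\mathfrak o\to L/\mathbb Z\mathfrak o$ with $f_L\circ\psi=f_M$. Modulo $3$, each associated form equals $-(x.\mathfrak o)^2$. After replacing $\psi$ by $-\psi$ if necessary, it therefore preserves the linear form $(x.\mathfrak o)\bmod 3$.

For $x\in M$, let $\phi(x)$ be the unique lift of $\psi(\bar x)$ with $(\phi(x).\mathfrak o)=(x.\mathfrak o)$. Then $\phi$ is linear, isometric and primitive, and $\phi(\mathfrak o)=\mathfrak o$. ∎

## 3. Local embeddings

In this section we find lattices of rank $\nu(r)+1$ in which the marked lattices of rank $r+1$ embed locally. Roots are allowed here.

**Lemma 3.1.**

1. *Every even $\mathbb Z_p$-lattice of rank $r$ embeds primitively in $U^{\oplus r}$.*
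2. *Let $M,L$ be marked lattices with $r(M)=r+1$. Suppose that $\mathfrak o^\perp\subset L_p$ contains $U^{\oplus r}$ and that $(M_p.\mathfrak o)\subset(L_p.\mathfrak o)$. Then $M_p$ embeds in $L_p$.*

*Proof.* For (2), write $L_p=U^{\oplus r}\oplus P$ with $\mathfrak o\in P$, and let $e_i,f_i$ be a hyperbolic basis of $U^{\oplus r}$. Take a basis $\mathfrak o,x_1,\dots,x_r$ of $M$, and choose $y_i\in P$ with $(y_i.\mathfrak o)=(x_i.\mathfrak o)$.

Then $(x_i.x_i)-(y_i.y_i)\in2\mathbb Z_p$. So there are $c_{ij}\in\mathbb Z_p$ with $c_{ij}+c_{ji}=(x_i.x_j)-(y_i.y_j)$. The map
$$\mathfrak o\mapsto\mathfrak o,\qquad x_i\mapsto y_i+e_i+\sum_j c_{ij}f_j$$
is isometric. It is injective modulo $p$, hence primitive.

The same formula with $y_i=0$ proves (1). ∎

**Lemma 3.2.** *Let $M,L$ be marked lattices with $(L.\mathfrak o)=\mathbb Z$ and $r(L)-\ell(L)>r(M)+\ell(M)$. Then $M$ embeds locally in $L$.*

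*Proof.* By (P1) and Lemma 3.1 (1), an even $\mathbb Z_p$-lattice $P$ embeds primitively in an even unimodular lattice of rank $r(P)+\ell_p(P)$.

For $p\ne3$, the sublattice $\langle\mathfrak o\rangle$ splits off both $M_p$ and $L_p$. We apply the preceding remark and (P2) to the two complements.

For $p=3$, choose $x\in L$ with $(x.\mathfrak o)=1$. The plane $\langle\mathfrak o,x\rangle$ is unimodular over $\mathbb Z_3$, so $\mathfrak o$ lies in a unimodular summand of $L_3$ of rank $r(L)-\ell_3(L)$. The lattice $M_3$ embeds primitively in this summand. By (P3) we can arrange that $\mathfrak o$ is preserved. ∎

Let $\mathrm I_3$ be the standard lattice $\mathbb Z^3$, marked by $\mathfrak o=(1,1,1)$, so that $\mathfrak o^\perp=A_2$. Put
$$R_1=\begin{pmatrix}2&1\\1&4\end{pmatrix},\qquad R_2=A_4,\qquad R_3=D_5,\qquad R_4=E_6 .$$
For $r=4j+i\le 9$ with $1\le i\le4$, define
$$L^{(r)}=\mathrm I_3\oplus R_i\oplus E_8^{\oplus j}.$$
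This lattice has rank $\nu(r)+1$. Its glue group is cyclic of order $7,5,4,3$ for $i=1,2,3,4$. For $r=4,8$ we also use $\widetilde L^{(r)}=\langle3\rangle\oplus E_8^{\oplus r/4}$, which has the same rank and discriminant as $L^{(r)}$.

**Proposition 3.3.** *Let $M$ be a marked lattice of rank $r+1$, where $1\le r\le9$.*

1. *If $4\nmid r$, then $M$ embeds locally in $L^{(r)}$. So does every marked lattice of smaller rank.*
2. *If $4\mid r$, then $M$ embeds locally in $L^{(r)}$ or in $\widetilde L^{(r)}$.*

*Proof.* By (P2), $(E_8)_p\cong U^{\oplus4}$ for every $p$.

(1) By Lemma 3.1 it suffices to show that $(A_2\oplus R_i)_p$ contains $U^{\oplus i}$ for $i=1,2,3$.

For $i=1,2$ the lattice has rank $2i+2$ and squarefree discriminant. So it has a unimodular summand of rank greater than $2i$, and (P2) applies.

For $i=3$ and $p\ge5$, it is unimodular of rank $7$. For $p=3$ it contains $\langle2\rangle\oplus D_5$, of discriminant $8\equiv-1\pmod3$. For $p=2$ it contains $A_2\oplus A_4$, of discriminant $15\equiv-1\pmod 8$. By (P2), each of these two sublattices is $U^{\oplus3}$ at the prime in question.

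(2) If $(M.\mathfrak o)=3\mathbb Z$, then Lemma 3.1 applies to $\widetilde L^{(r)}$. Suppose that $(M.\mathfrak o)=\mathbb Z$. Since $A_2\oplus E_6$ has index $3$ in $E_8$, Lemma 3.1 applies to $L^{(r)}$ at every $p\ne3$.

At $p=3$, choose $x\in M$ with $(x.\mathfrak o)=1$ and write $M_3=\langle\mathfrak o,x\rangle\oplus P$, where $r(P)=r-1$. Similarly,
$$L^{(r)}_3=\langle\mathfrak o,(1,0,0)\rangle\oplus\langle2\rangle\oplus E_6\oplus E_8^{\oplus j}.$$
The two planes are unimodular with discriminant congruent to $-1$ modulo $3$. By (P2) and (P3), there is an isometry between them that preserves $\mathfrak o$. Since $E_6\supset D_5$, the remaining summand of $L_3^{(r)}$ contains $U^{\oplus(3+4j)}=U^{\oplus(r-1)}$. Lemma 3.1 (1) embeds $P$ there. ∎

## 4. Removing roots

We now modify a lattice containing $M$ so that its roots disappear and its discriminant grows by a fixed factor.

The roots of a marked lattice form a simply laced root system of rank at most $21$. Each component has Coxeter number at most $40$. Hence there are at most $420$ roots up to sign.

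**Lemma 4.1.** *Let $p>840$ be prime. Let $V$ be an $\mathbb F_p$-vector space with a symmetric bilinear form of rank at least $3$. Given at most $420$ non-zero linear forms on $V$, there is an isotropic vector outside the radical at which none of them vanishes.*

*Proof.* Write $V=\langle e,f\rangle\oplus W$, where $e,f$ is a hyperbolic pair. The form on $W$ is non-zero. For $w\in W$, the vector
$$v(w)=e+w-\tfrac12(w.w)f$$
is isotropic and satisfies $(v(w).f)=1$.

For a non-zero linear form $\lambda$, the function $\lambda(v(w))$ is a non-zero polynomial in $w$ of degree at most $2$. The product of these polynomials has degree less than $p$, so it does not vanish at every point of $W$. ∎

**Proposition 4.2.** *Let $M'\subset M\subset L$ be embeddings of marked lattices, where $M$ has no roots. Let $p>\max(840,\,4\operatorname{disc}M')$ be a prime not dividing $\operatorname{disc}L$. Suppose that $-1$, $\operatorname{disc}L$ and all positive integers up to $2\operatorname{disc}M'$ are squares modulo $p$. Put*
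$$\kappa=r(L)-r(M)-\ell_p(M),$$
*and assume that*
$$\kappa\ge3\qquad\text{or}\qquad r(L)-2r(M)+r(M')\ge1. \tag{4.1}$$
*Then $M$ embeds in a marked lattice $L^\flat$ without roots, such that $r(L^\flat)=r(L)$ and $G(L^\flat)\cong G(L)\oplus H$ with $|H|=p^2$. If $\kappa\ge1$, one can take $H$ cyclic.*

*Proof.* Let $K=M^\perp\subset L$, and write $\bar L,\bar M,\bar K$ for the reductions modulo $p$. Since $L_p$ is unimodular, $\bar M$ and $\bar K$ are orthogonal complements in $\bar L$. They have a common radical $R$ of dimension $\ell_p(M)$. The form on $\bar K$ has rank $\kappa$.

Let $\alpha$ be a root of $L$. It does not lie in $M\otimes\mathbb Q$, because $M$ is primitive and has no roots. Define its *depth* by
$$k(\alpha)=\max\{k\ge0 : \alpha\in M+p^kL\}.$$
The pairing identifies $L_p/M_p$ with the dual of $K_p$. Hence
$$\lambda_\alpha=p^{-k(\alpha)}(\alpha.-)\bmod p$$
is a non-zero linear form on $\bar K$. Let $k(L)$ be the largest depth of a root, or $0$ if there are no roots.

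In Steps 1 and 2 we assume $k(L)>0$ and lower it.

**Step 1.** *There is $v\in K$, with $\bar v\notin R$ and $p^2\mid(v.v)$, such that*
$$\operatorname{ord}_p(\alpha.v)\le k(L)\quad\text{for every root }\alpha\in M+\mathbb Zv+pL. \tag{4.2}$$

An isotropic vector of $\bar K\setminus R$ lifts to a vector $v\in K$ with $p^2\mid(v.v)$, by Hensel's lemma. If $\kappa\ge3$, use Lemma 4.1 to choose $\bar v$ with $\lambda_\alpha(\bar v)\neq0$ for every root $\alpha$. Then $\operatorname{ord}_p(\alpha.v)=k(\alpha)$, and (4.2) holds.

Suppose that $\kappa\le2$. Let $\rho=r(M)-\ell_p(M)$ be the rank of the form on $\bar M$. By (4.1),
$$\rho=\kappa-r(L)+2r(M)\le\kappa-1+r(M').$$
Choose a root $\beta$ of positive depth and put $D=M'+\mathbb Z\beta$. Then $r(D)=r(M')+1$ and $1\le\operatorname{disc}D\le2\operatorname{disc}M'$. So $D$ is non-degenerate modulo $p$, and its reduction lies in $\bar M$. It follows that $\rho=r(M')+1$, that $\kappa=2$, and that $\bar M/R\cong D/pD$.

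The space $R^\perp/R=\bar M/R\oplus\bar K/R$ has discriminant $\pm\operatorname{disc}L$ modulo squares. So $\bar K/R$ has discriminant $\pm\operatorname{disc}L\cdot\operatorname{disc}D$, which is a square. Since $-1$ is a square, $\bar K/R$ is a hyperbolic plane. Therefore the isotropic vectors of $\bar K\setminus R$ span $\bar K$. Choose one with $\lambda_\beta(\bar v)\ne0$, and lift it to $v$ as above.

Now let $\alpha$ be a root in $M+\mathbb Zv+pL$. The form on this group has rank $\rho$ modulo $p$. So the Gram determinant of $\alpha$, $\beta$ and a basis of $M'$ is divisible by $p$. It also lies between $0$ and $4\operatorname{disc}M'<p$, so it vanishes. Thus $\alpha-c\beta\in M'\otimes\mathbb Q$ for some rational number $c$, and
$$c^2=\operatorname{disc}(M'+\mathbb Z\alpha)/\operatorname{disc}D .$$
Both discriminants are positive integers less than $p$, so $c$ is a $p$-adic unit. Hence $\operatorname{ord}_p(\alpha.v)=\operatorname{ord}_p(\beta.v)=k(\beta)$, which proves (4.2).

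**Step 2.** Form the neighbour
$$L'=L_v+\mathbb Z\,\frac vp,\qquad\text{where } L_v=\{x\in L: p\mid(x.v)\}.$$
It is an integral lattice, and $L_v$ has index $p$ in both $L$ and $L'$. So $L'$ is unimodular at $p$ and agrees with $L$ at all other primes. In particular, $L'$ is marked by $\mathfrak o$ and $G(L')\cong G(L)$.

We have $M\subset L_v$, and $M$ is primitive in $L'$. Indeed, suppose that $x=y+av/p$ lies in $M\otimes\mathbb Q$, with $y\in L_v$ and $a\in\mathbb Z$. Pairing with $K$ gives $a(v.K)\subset p\mathbb Z$. Since $\bar v\notin R$, we get $p\mid a$. So $x\in L$, and hence $x\in M$.

Let $\alpha$ be a root of $L'$ whose depth in $L'$ is $k\ge1$. Then
$$\alpha\in M+pL'\subset M+\mathbb Zv+pL,$$
so $\alpha$ is a root of $L$ to which (4.2) applies. On the other hand, $(L'.v)\subset p\mathbb Z$ gives $\operatorname{ord}_p(\alpha.v)\ge k+1$. Therefore $k(L')<k(L)$.

**Step 3.** The hypotheses of the proposition also hold for $L'$. Repeating Steps 1 and 2, we may assume $k(L)=0$.

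Every root now defines a non-zero linear form $(\alpha.-)$ on $\bar K$. Multiply these forms, taking one for each pair $\pm\alpha$. If $\kappa\ge1$, multiply also by the quadratic form of $\bar K$. The product is a non-zero polynomial of degree at most $422<p$. Choose $u\in K$ at whose reduction it does not vanish, and put
$$L^\flat=\{x\in L: p\mid(x.u)\}.$$
This lattice contains $M$ primitively and has no roots. We may take $\bar u\ne0$, since $K\neq0$ by (4.1). Then $L^\flat$ has index $p$ in $L$, so its glue group has the stated form.

If $\kappa\ge1$, then $p\nmid(u.u)$. In that case $L_p=\mathbb Z_pu\oplus u^\perp$ and $L_p^\flat=\mathbb Z_p\,pu\oplus u^\perp$, so $H$ is cyclic. ∎

**Remark 4.3.** The numbers $-1,2,3,5,7$ are squares modulo the prime $1009$. So $p=1009$ satisfies the conditions on $p$ when $M'=\langle\mathfrak o\rangle$ and $\operatorname{disc}L\in\{4,5,7\}$.

## 5. Common subvarieties

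We now prove Theorems 1.2 and 1.1. Recall that there are only finitely many positive definite lattices of bounded rank and discriminant, up to isometry.

### 5.1. Proof of Theorem 1.2

The set $\mathcal S$ is finite by Theorem 2.2 (2).

Let $M$ be as in the theorem. It embeds locally in $L^{(9)}$, by Proposition 3.3 if $r(M)\le10$ and by Lemma 3.2 if $r(M)+\ell(M)\le18$. By Lemma 2.3, it embeds in a marked lattice $L$ of rank $21$ and discriminant $7$.

Take $M'=\langle\mathfrak o\rangle$ and $p=1009$. If $r(M)\le10$, the second condition in (4.1) holds and $\kappa\ge1$. If $r(M)+\ell(M)\le18$, then $\kappa\ge3$.

Proposition 4.2 embeds $M$ in a lattice $L^\flat$ of rank $21$ without roots, whose glue group is cyclic of order $7\cdot1009^2$. By Theorem 2.2,
$$\emptyset\ne\mathcal C_{L^\flat}\subset\mathcal S\cap\mathcal C_M. \qquad ∎$$

**Corollary 5.1.** *Every non-empty $\mathcal C_M$ of codimension at most $8$ contains a rational cubic fourfold belonging to $\mathcal S$.*

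*Proof.* The marked lattice $M\oplus\langle14\rangle$ has no roots and has rank at most $10$. So its moduli space is non-empty and meets $\mathcal S$. This moduli space lies in $\mathcal C_M\cap\mathcal C_{42}$, and all members of $\mathcal C_{42}$ are rational [RS, KT]. ∎

### 5.2. Proof of Theorem 1.1 (1)

The case $r=9$ follows from Theorem 1.2, so let $r\le8$. Let $M$ be a marked lattice of rank $r+1$ without roots.

It suffices to embed $M$ in a marked lattice $L^\flat$ without roots, of rank $\nu(r)+1\le17$, with $\ell(L^\flat)\le2$ and with discriminant bounded independently of $M$. By Theorem 2.2, the irreducible components of the finitely many loci $\mathcal C_{L^\flat}$ are then the required subvarieties.

**Case 1: $4\nmid r$.** Proposition 3.3 and Lemma 2.3 embed $M$ in a lattice $L$ of rank $\nu(r)+1$ whose glue group is cyclic of order $4$, $5$ or $7$. Since $\nu(r)\ge2r+1$, the second condition in (4.1) holds with $M'=\langle\mathfrak o\rangle$. Proposition 4.2, with $p=1009$, gives $L^\flat$.

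**Case 2: $r\in\{4,8\}$ and $d(M)$ is large.** Let $L$ be $L^{(r)}$ or $\widetilde L^{(r)}$. Put $N=\mathfrak o^\perp\subset L$ and $p=1009$.

For a root $\alpha$, the lattice $\langle\mathfrak o,\alpha\rangle$ has discriminant between $1$ and $6$. So $\alpha$ defines a non-zero linear form on $N/pN$. By Lemma 4.1, we can fix $u\in N$ that is non-zero and isotropic modulo $p$, and is not orthogonal modulo $p$ to any root. Then
$$L^\flat=\{x\in L:p\mid(x.u)\}$$
has no roots and has discriminant $3p^2$. In particular $\ell(L^\flat)\le2$.

We claim that if $M$ embeds locally in $L$, then it embeds locally in $L^\flat$. Only the prime $p$ needs to be checked. The complement of $M_p$ in $L_p$ has rank $r\ge4$, so it contains a primitive vector $u'$ that is isotropic modulo $p$. By (P3), there is an isometry $g$ of $L_p$ that fixes $\mathfrak o$ and satisfies $gu'\equiv u\pmod p$. Then $gM_p$ is a primitive sublattice of $L^\flat_p$, which proves the claim.

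By Proposition 3.3 and Corollary 2.5, there is a constant $d_1\ge8$ such that $M$ embeds in one of these two lattices $L^\flat$ whenever $d(M)>d_1$.

**Case 3: $r\in\{4,8\}$ and $d(M)\le d_1$.** Fix a prime $p\equiv1\pmod{8\cdot(2d_1)!}$. By quadratic reciprocity, $-1$ and all positive integers up to $2d_1$ are squares modulo $p$.

Let $M'\subset M$ be a primitive rank two sublattice containing $\mathfrak o$, of discriminant $d(M)$. Proposition 3.3 and Lemma 2.3 embed $M$ in a lattice $L$ of rank $2r+1$ and discriminant $3$. Now $r(L)-2r(M)+r(M')=1$. So Proposition 4.2 gives $L^\flat$, of discriminant $3p^2$. ∎

### 5.3. Proof of Theorem 1.1 (2)

The lattice $M_n$ has no roots and has rank $r+1\le11$. By Theorem 2.2, $\mathcal C_{M_n}$ is non-empty of codimension $r$.

Let $Z$ be an irreducible closed subvariety contained in infinitely many $\mathcal C_{M_n}$. There are only countably many loci $\mathcal C_L$, so we can choose $X\in Z$ outside all those that do not contain $Z$. Then $Z\subset\mathcal C_{A(X)}$. Hence the lattice $N=(h_X^2)^\perp\subset A(X)$ satisfies
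$$r(N)\le20-\dim Z.$$
It remains to prove that $r(N)\ge\nu(r)$.

For infinitely many $n$, the lattice $N$ has a primitive sublattice of rank $r$ whose Gram matrix is divisible by $n!$. Fix a prime $p$. By compactness, a subsequence of bases of these sublattices converges in $N_p$. The limit vectors are independent modulo $p$ and have zero Gram matrix. Thus $N\otimes\mathbb Q_p$ contains $U^{\oplus r}$ for every $p$, and $r(N)\ge2r$.

If $r(N)\ge2r+2$, we are done. Otherwise define the rational quadratic space
$$W=\begin{cases}U^{\oplus r}&\text{if } r(N)=2r,\\ U^{\oplus r}\oplus\langle(-1)^r\operatorname{disc}N\rangle&\text{if } r(N)=2r+1.\end{cases}$$
Then $N\otimes\mathbb Q_p\cong W\otimes\mathbb Q_p$ for every $p$. So the two spaces have the same discriminant. By Hilbert reciprocity, they also have the same Hasse invariant at the real place.

Since $N$ is positive definite, the number $b$ of negative squares of $W$ is such that $b$ and $b(b-1)/2$ are both even. Thus $4\mid b$.

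If $r(N)=2r$, then $b=r$, so $r\equiv0\pmod4$. If $r(N)=2r+1$, then $b$ is $r$ or $r+1$, so $r\equiv0,3\pmod4$. In both cases $r(N)\ge\nu(r)$. ∎

**Remark 5.2.** For $r=1$, this recovers the upper bound $16$ for the dimension of the intersection of all Hassett divisors. For $r=10$, the lattices $M_n$ are among the nonadmissible lattices of rank $11$ with which Yang and Yu answered a question of Laza [YY, Section 8].

## 6. The Fermat cubic fourfold

Let $X_F$ be the Fermat cubic fourfold. By [YY, Proposition 6.3 and its proof], the lattice $A(X_F)$ has rank $21$ and glue group $\mathbb Z/3\oplus\mathbb Z/9$. It contains classes of planes, so $(A(X_F).h^2_{X_F})=\mathbb Z$.

*Proof of Theorem 1.3.* Put $L=A(X_F)$ and $d_0=c(f_L)$. We have
$$r(L)-\ell(L)=19>r(M)+\ell(M),$$
so $M$ embeds locally in $L$ by Lemma 3.2. Moreover $r(L)\ge r(M)+3$. Since $\mathcal C_M\subset\mathcal C_{d(M)}$, the hypothesis gives $d(M)>d_0$. By Corollary 2.5, $M$ embeds in $L$, and so $X_F\in\mathcal C_M$. ∎

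By Theorem 1.1 (2), the intersection of all non-empty $\mathcal C_M$ of codimension $r\le 9$ has dimension at most $20-\nu(r)$, and the corresponding intersection for $r=10$ is empty.

**Question 6.1.** What is the largest $r$ for which this intersection is non-empty?
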